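\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H^2}

\begin{document}

\title{Irreducible generating tuples of triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dutra and Weidmann proved that the Nielsen classes of non-standard irreducible generating tuples of a sufficiently large Fuchsian group are classified by special markings, that is, by certain almost orbifold covers carrying a rigid generating tuple. Their method needs a splitting of the group and leaves out the triangle groups.

We show that the existence of a special marking holds for all cocompact Fuchsian groups. This answers a question of Dutra. We show by example that for triangle groups a special marking can be reducible, and that two different ones can represent the same class. We then prove irreducibility and uniqueness for every special marking of size at least four that avoids one explicit obstruction.

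As an application, irreducible horizontal Heegaard splittings of Seifert manifolds over hyperbolic triangle orbifolds give irreducible generating tuples.
\end{abstract}

\section{Introduction}

A generating tuple of a group is \emph{reducible} if it is Nielsen equivalent to a tuple with a trivial entry, and \emph{irreducible} otherwise. For Fuchsian groups the minimal generating tuples were studied by Zieschang, Rosenberger, Lustig and Moriah; see \cite{LM} and the references there. Louder \cite{Lo} was the first to treat tuples of arbitrary size. He showed that an irreducible generating tuple of a surface group is standard. Dutra \cite{Du1} and Dutra and Weidmann \cite{DW} extended this work to sufficiently large orbifolds, where non-minimal irreducible tuples do occur.

Among orientable hyperbolic orbifolds this leaves the triangle orbifolds $S^2(m_1,m_2,m_3)$. Their generating pairs are classified in \cite{FR}, and Dutra \cite{Du2} deduced that each pair is represented by an almost orbifold cover. He asked whether the same holds for tuples of any size \cite[Question~1.2]{Du2}. The purpose of this paper is to find out how much of \cite{DW} survives for triangle groups.

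Throughout, $\OO=\HH/G$ is a closed orientable hyperbolic 2-orbifold. We first recall the language of \cite{DW}.

\begin{definition}
Let $\OO'$ be a compact 2-orbifold with one boundary component. A map $\eta\colon\OO'\to\OO$ is an \emph{almost orbifold cover} if, after coning off $\partial\OO'$ to a point $p$, it becomes a branched cover that is an orbifold cover away from $p$. We always write $x=\eta(p)$, write $m$ for the order of $x$, and write $d$ for the local degree at $p$. The cover is \emph{special} if $d<m$ and $d\nmid m$.
\end{definition}

The group $H=\pi_1^o(\OO')$ is the free product of a free group $F(a_1,\dots,a_{2g})$ and of cyclic groups $\langle\sigma_q\rangle$. Here $q$ runs over the cone points, $\sigma_q$ is a positive loop around $q$, and its order is denoted by $m_q$. By the theorems of Grushko and Lustig \cite{Lu} (see \cite[Theorem~3.1]{DW}), an irreducible generating tuple $T'$ of $H$ is Nielsen equivalent to exactly one tuple
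\begin{equation}\label{eq:GL}
\bigl(a_1,\dots,a_{2g},(\sigma_q^{\nu_q})_q\bigr),\qquad 0<\nu_q\le m_q/2,\quad \gcd(\nu_q,m_q)=1 .
\end{equation}
The tuple $T'$ is \emph{rigid} if $\nu_q\ge2$ for all $q$ \cite[Lemma~3.2]{DW}. This forces $m_q\ge5$.

\begin{definition}
A \emph{special marking} is a pair $(\eta,[T'])$ with $\eta$ special and $T'$ rigid. It \emph{represents} the Nielsen class of $\eta_*(T')$, and its \emph{size} is the size of $T'$. Two markings $(\eta_i,[T_i'])$ are \emph{equivalent} if there is an orbifold homeomorphism $h$ with $h_*[T_2']=[T_1']$ such that $\eta_{1*}h_*$ and $\eta_{2*}$ are conjugate.

A generating tuple of $G$ is \emph{standard} if it is Nielsen equivalent to the image of a minimal generating tuple of $\pi_1^o(\OO\setminus x)$, where $x$ is a cone point unless $\OO$ has none.
\end{definition}

If $\OO$ is not a triangle orbifold, then \cite[Theorems~1.8 and~1.9]{DW} assert three things. Every non-standard irreducible generating tuple is represented by a special marking. This marking is unique. Every generating tuple represented by a special marking is irreducible. The first assertion needs no hypothesis on $\OO$.

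\begin{theorem}\label{thm:exist}
Let $\OO$ be any closed orientable hyperbolic 2-orbifold. Every irreducible generating tuple of $G$ is standard or is represented by a special marking.
\end{theorem}

The other two meet the following obstruction.

\begin{definition}
A special marking is \emph{resonant} if there is an embedded arc from $p$ to a cone point $q$ of $\OO'$ such that $\eta_*(c\,\sigma_q^{1-\nu_q})$ has finite order. Here $c$ and $\sigma_q$ are the positive loops around $p$ and $q$, joined along the arc.
\end{definition}

The element $c\,\sigma_q^{1-\nu_q}$ can take the place of $\sigma_q^{\nu_q}$ in \eqref{eq:GL}. A resonant marking thus has an elliptic generator that does not come from a cone point of $\OO'$.

\begin{theorem}\label{thm:unique}
Let $\OO$ be any closed orientable hyperbolic 2-orbifold, and let $(\eta,[T'])$ be a special marking of size at least $4$ that is not resonant. Then $\eta_*(T')$ is irreducible, and every special marking that represents its Nielsen class is equivalent to $(\eta,[T'])$.
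\end{theorem}

Resonance requires $d$ to be close to $m$. Put $\kappa=-\chi(\OO\setminus x)$. Thus $\kappa=1-\frac1{m_1}-\frac1{m_2}\ge\frac16$ for $\OO=S^2(m_1,m_2,m)$.

\begin{proposition}\label{prop:res}
If a special marking of size at least $4$ is resonant, then $(m-d)\kappa<1$, or $\OO'$ has a cone point $q$ over $x$ with $(m-d)m_q<m$.
\end{proposition}

So Theorem~\ref{thm:unique} applies if $\OO'$ is a surface, and also if $d\le\min\{m-6,\,4m/5\}$. If $m$ is prime and $m_1,m_2\ge4$, it applies to all $d\ne m-1$. The next two examples have $d=m-1$. They show that neither conclusion holds for all special markings of triangle orbifolds. Both were suggested by the triangles in Knapp's list \cite{Kn}.

\begin{example}[A reducible special marking]\label{ex:red}
Let $\OO=S^2(2,3,15)$. Then $G=\mathrm{PSL}_2(\mathbb Z)/\langle\!\langle s^{15}\rangle\!\rangle$ is generated by
$s=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $r_0=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
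These are the rotations about adjacent vertices of the tiling of $\HH$ by equilateral triangles. Put $r_j=s^jr_0s^{-j}$. In $\mathrm{PSL}_2(\mathbb Z)$ one computes
$$r_0r_4r_7r_{11}=s^{-14},\qquad r_0^2(r_0^{-1}s)^3=r_{-2}^2,\qquad r_0r_2=s^{-4}.$$

Divide a square by a diagonal and glue a self-folded triangle to each side. The result is a triangulated sphere with vertices of degrees $14,1,1,1,1$. It defines a special cover $D^2(15,15,15,15)\to\OO$ with $d=14$. Around the vertex of degree $14$, the edges to the other vertices occupy the positions $0,4,7,11$. Hence $T=(r_0^2,r_4^2,r_7^2,r_{11}^2)$ is represented by a special marking.

In $G$ the last three entries generate a subgroup containing $r_4r_7r_{11}=r_0^{-1}s$. So the first entry can be replaced by $r_{-2}^2=r_{13}^2$. As $r_{11}r_{13}=s^{-4}$, the two entries $r_{11}^2$ and $r_{13}^2$ generate $G$. Thus $T$ is a reducible generating tuple.
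\end{example}

\begin{example}[Two special markings in one class]\label{ex:flip}
Let $\OO=S^2(2,7,9)$, so that $G=\langle s,t\mid s^7,t^2,(ts)^9\rangle$. Put $u=ts^{-1}$ and $v=tst$. A graph on the sphere defines a branched cover of $\OO$ in which vertices lie over the point of order $7$ and faces lie over the point of order $9$. Take one vertex with three pendant edges and one empty loop. In the dart positions $0,\dots,4$ they give the generators
$$y_1=v,\quad y_2=svs^{-1},\quad y_3=s^2vs^{-2},\quad y_4=s^3us^{-3},$$
and $y_1y_2y_3y_4=(ts)^{-2}s^2$.

If we add a fourth pendant edge, the outer face has degree $9$ and the vertex has degree $6$. We get a special cover with $(m,d)=(7,6)$ and last generator $y=s^{-2}vs^2$. If we add a second loop instead, the vertex has degree $7$ and the outer face has degree $8$. We get a special cover with $(m,d)=(9,8)$ and last generator $y'=s^{-2}us^2$. Since
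$$y_1y_2y_3y_4\,y^2=s^{-2}(st)^2s^2=(y')^{-2},$$
the tuples $(y_1^2,\dots,y_4^2,y^2)$ and $(y_1^2,\dots,y_4^2,y'^2)$ are Nielsen equivalent. They generate $G$ because $y_1y_2y_3y_4y=s$. The two special markings are not equivalent, since their boundary elements have orders $7$ and $9$ in $G$.
\end{example}

We do not classify the resonant markings. In particular we do not decide whether the class in Example~\ref{ex:flip} is irreducible. Theorem~\ref{thm:unique} also leaves open the markings of size $3$.

Theorem~1.11 of \cite{DW} on horizontal Heegaard splittings excludes the small Seifert manifolds. We can now treat those with hyperbolic base.

\begin{theorem}\label{thm:heeg}
Let $M$ be an orientable Seifert manifold over a hyperbolic triangle orbifold. The generating tuple of $\pi_1(M)$ given by a horizontal Heegaard splitting is irreducible if and only if the splitting is irreducible.
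\end{theorem}

\section{Strategy of proof}

The proofs in \cite{Lo,Du1,DW} fold along a splitting of $G$. A triangle group has no splitting, so we use its action on $\HH$ instead.

\begin{enumerate}
\item In Section~\ref{sec:net} we represent a Nielsen class by a shortest graph in $\OO$, as White \cite{Wh} did in hyperbolic 3-manifolds. The boundary curves of this graph are locally convex. If one of them crosses itself too early, the graph can be shortened. Otherwise we can fill them in and obtain the almost orbifold cover.

\item In Section~\ref{sec:sparse} we show that a basis element cannot take every turn in a spine of $\OO'$, and that the boundary of a second marking barely can. This is a version of Whitehead's cut vertex lemma, proved by examining folds as in \cite{HW}.

\item In Section~\ref{sec:hol} we show that such elements are hyperbolic in $G$, apart from the boundary element itself. The use of Whitehead's lemma to keep primitive elements from winding around a puncture is due to Minsky \cite{Mi}; see \cite{Na} for cone surfaces. Our cone angle $2\pi d/m$ may be close to $2\pi$, and then geodesics can bend sharply at $p$. We therefore replace geodesics by a lamination and move $p$ across its leaves. This motion is modelled on the trees of \cite{KLS}.
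\end{enumerate}

\section{Shortest networks}\label{sec:net}

Fix an irreducible generating tuple $T$ of $G$, and let $\phi\colon F\to G$ be the corresponding epimorphism from a free group. By irreducibility, $\phi$ kills no basis element, and a free factor with cyclic image has rank at most one.

\subsection{Networks}

A \emph{network} is a finite connected graph with fundamental group $F$, together with a $\phi$-equivariant map from its universal cover to $\HH$ that sends each edge to a geodesic segment or to a point. A connected subgraph of length zero carries a free factor with finite cyclic image. Collapsing these subgraphs gives a graph of groups $\Gamma$ with edges of positive length. Some of its vertices $q$, the \emph{cone vertices}, carry an elliptic generator $x_q$ of order $m_q\ge2$. The Bass--Serre tree $\hat\Gamma$ maps to $\HH$, and we use the same names for points and their images.

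A rotation of order $k$ is \emph{angle-minimal} if its angle is $\pm2\pi/k$. A cone vertex is \emph{soft} if $x_q$ is angle-minimal, and \emph{hard} otherwise. A network is \emph{best} if it has the largest possible number of hard vertices and, subject to this, the least total length. Best networks exist by the Arzel\`a--Ascoli theorem. Indeed $\OO$ is compact, only finitely many graphs need to be considered, and hard vertices survive in a limit. From now on $\Gamma$ is best.

\begin{lemma}\label{lem:local}
Every cone vertex is a leaf. After forgetting straight vertices of valence two, every other vertex is trivalent with angles $2\pi/3$.
\end{lemma}

\begin{proof}
Other leaves could be removed, and bent vertices of valence two could be straightened. If lifts of two distinct half-edges meet at an angle less than $2\pi/3$, we can shorten $\Gamma$ by replacing their initial segments with a tripod. At a cone vertex any two half-edges have lifts that meet at an angle of at most $\pi/2$.
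\end{proof}

The edge at a cone vertex is its \emph{stick}, and the other end of the stick is its \emph{foot}. A path in $\hat\Gamma$ \emph{closes up} if its endpoints have the same image in $\HH$.

\begin{lemma}\label{lem:exch}
\begin{enumerate}
\item[(a)] A path that closes up crosses no segment of $\Gamma$ exactly once.
\item[(b)] Let $q$ be soft. Suppose that a path has at most one endpoint over $q$ and turns over $q$ exactly once, by $x_q^{\pm1}$. Then it does not close up.
\item[(c)] Remove all lifts of an open edge $e$ from $\hat\Gamma$, and let $S_1,S_2$ be the components at the two ends of one lift. Their distance in $\HH$ is the length of $e$. If the stabilizer of $S_1$ has image of finite index in $G$, then $S_2$ is a hard vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Join the endpoints of the path by an edge of length zero. This creates a loop with trivial image in $G$ that crosses both the new edge and the segment once. Deleting the segment therefore gives a network for the same Nielsen class. It is shorter and has no fewer hard vertices.

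(b) Argue as in (a), but delete the loop of length zero at $q$. The new network is again best. The end of the old stick is now an ordinary leaf, or it is attached to another point of $\Gamma$. Both contradict Lemma~\ref{lem:local}.

(c) We may replace $e$ by any segment from $S_1$ to $S_2$, which gives the first claim. In the finite index case $S_1$ is connected and cocompact in $\HH$, so its complementary regions are bounded. Hence $S_2$ is bounded, and it carries a single generator $y$ of finite order. Moreover $yS_1$ meets $S_1$. So we can replace $e$ and the subgraph under $S_2$ by one edge of length zero. This contradicts the choice of $\Gamma$ unless a hard vertex is lost.
\end{proof}

\subsection{Faces}

A \emph{face} is a bi-infinite path in $\hat\Gamma$ that always turns as far left as possible. We parametrize it as $\gamma\colon\mathbb R\to\HH$ with $\gamma(t+1)=g\gamma(t)$, where one period runs once along a boundary component of the thickened graph. We call $g$ the \emph{holonomy}, and we count faces up to the group action. The angles on the left of $\gamma$ are $2\pi/3$ or $2\pi/m_q$, so $\gamma$ is locally convex.

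Suppose that $g\ne1$ fixes $p$, and that the distance from $p$ to $\gamma(t)$ is maximal at $t_1$. If $\gamma[t_1,t_1+1]$ is embedded, it is a crosscut of a round disk centred at $p$. The part $Q$ of the disk on its left is locally convex, and hence convex.

\begin{lemma}\label{lem:inj}
A face is injective on every interval $[t,t+1)$. If $\gamma(t)$ is a cone vertex, then $\gamma(t)\ne\gamma(t+1)$.
\end{lemma}

\begin{proof}
Call $\gamma[a,b]$ \emph{bad} if it is a simple closed curve in $\HH$ and either $b-a<1$, or $b-a=1$ and $\gamma(a)$ is a cone vertex. If the lemma fails, there is a bad arc.

\emph{Step 1.} By Lemma~\ref{lem:exch}(a), a bad arc runs along both sides of every segment that it crosses. So it is the boundary of a subgraph that meets the rest of $\Gamma$ only in the point under $\gamma(a)$. If this point is a cone vertex, we do not count its group as part of the subgraph. Let $A\le G$ be the group carried by the subgraph. The arc projects to the zero chain in $\HH/A$. The disk that it bounds thus projects to a non-zero 2-cycle, so $A$ has finite index. By Lemma~\ref{lem:exch}(c) we have $\Gamma=\Gamma_0\cup e$, where $e$ is the stick of a hard vertex $q$, and $\gamma(a)$ lies on a lift $\hat e$ with tip $\hat q$.

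Let $g_0\in A$ be the holonomy of the boundary of $\Gamma_0$. It fixes $\gamma(a)$ and preserves the tree over $\Gamma_0$ at the foot of $\hat e$. By Lemma~\ref{lem:exch}(c), no point of this tree is closer to $\hat q$ than the foot. Suppose that $g_0\ne1$ and $\gamma(a)\ne\hat q$. Then a power of $g_0$ moves the foot closer to $\hat q$ or, if $\gamma(a)$ is the foot, moves an adjacent edge to an acute angle with $\hat e$. This is impossible. So either $\gamma(a)=\hat q$ and $b-a=1$, or $g_0=1$ and the arc runs from foot to foot.

In both cases $g_0$ fixes $\hat q$. So does $g=g_0\sigma^{-1}$, where $\sigma$ is the rotation by $2\pi/m_q$ about $\hat q$. Irreducibility gives $x_q\notin\langle g_0\rangle$, and hence $g\ne1$. By Lemma~\ref{lem:exch}(a), $\gamma$ does not pass through the point $\hat q$ at a different cone vertex. Thus all bad arcs of $\gamma$ belong to the stick $e$.

\emph{Step 2.} A point $\gamma(t_1)$ farthest from $\hat q$ does not lie over $e$. So $\gamma[t_1,t_1+1]$ contains no bad arc and is embedded. The convex region $Q$ has a corner of angle $2\pi/m_q$ at $\hat q$. Seen from $\hat q$, the boundary of $\Gamma_0$ therefore sweeps out an angle $\theta_0$ with
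\begin{equation}\label{eq:theta0}
0<\theta_0\le2\pi/m_q .
\end{equation}
The element $g_0$ is the rotation by $\theta_0$, so its order $o$ is at least $m_q\ge5$.

\emph{Step 3.} Write $\langle x_q,g_0\rangle=\mathbb Z/ko$, where $k\ge2$ and $1$ is the rotation by $2\pi/ko$. The generators in the coset $x_q\langle g_0\rangle$ form a fibre of the surjection $(\mathbb Z/ko)^*\to(\mathbb Z/k)^*$. This fibre has at least two elements. If $k\ge3$ it does not contain both $1$ and $-1$, and if $k=2$ it has at least four elements. So it contains a generator that is not angle-minimal. Replacing $x_q$ by this generator gives another best network, whose face passes through its fixed point at $q$. Steps 1 and 2 apply to it, and \eqref{eq:theta0} becomes $\theta_0\le2\pi/ko$. This contradicts $\theta_0\ge2\pi/o$.
\end{proof}

\begin{lemma}\label{lem:face}
If $g$ is hyperbolic, then $\gamma$ is embedded. If $g=1$, then $\gamma$ bounds a convex polygon on its left. If $g\ne1$ fixes a point $p$, then $p\in Q$.
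\end{lemma}

\begin{proof}
The case $g=1$ follows from Lemma~\ref{lem:inj}. The cases where $\gamma$ contains $p$ or is the axis of $g$ are clear.

Otherwise choose coordinates in which $g$ is a horizontal translation. For hyperbolic $g$ we take Fermi coordinates along the axis. For elliptic $g$ we take polar coordinates on the universal cover of $\HH\setminus p$. Then $\gamma$ lies in a horizontal strip and touches both of its boundary lines. Split a period into an arc $U$ from the bottom to the top and an arc $D$ from the top to the bottom. By Lemma~\ref{lem:inj}, $D$ meets $U$ and $gU$ only in its endpoints. So it lies between them, the translates of $U$ and $D$ follow each other along the strip, and $\gamma$ is embedded in the strip.

In the elliptic case $\gamma$ turns left at its farthest point from $p$. Hence $D$ lies on the counterclockwise side of $U$. The crosscut $D\cup gU$ thus advances counterclockwise around $p$, which means that $p$ is on its left.
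\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

Assume for the moment that no face with elliptic holonomy passes through its fixed point. By Lemma~\ref{lem:face}, a face with holonomy of finite order then winds monotonically around a fixed point $p$, through an angle $\theta\le2\pi$ per period. If $g=1$ we choose $p$ with trivial stabilizer. We fill in such a face by the cone from $p$. We fill in any other face by the quotient of the region on its left. This gives a complete hyperbolic cone surface $X\supset\Gamma$ and a $\pi_1$-surjective map $X\to\OO$, which is an orbifold cover away from the points $p$. If every $\theta$ has the form $2\pi/k$, it is an orbifold cover, and hence $X=\OO$.

\emph{Case 1: there is one face and no soft vertex.} If the face passes through its fixed point, it does so once per period, and not at a cone vertex. We push this point of $\Gamma$ slightly to the right, so that the assumption above holds. The holonomy is not hyperbolic, since $\OO$ is compact. Removing a small disk around $p$ from $X$ gives an almost orbifold cover with $\theta=2\pi d/m$ and $d\le m$. The graph $\Gamma$ provides a rigid tuple.

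If $d\nmid m$ we have a special marking. If $d\mid m$ then $X=\OO$ and $T$ is standard. Note here that $m=1$ means $g=1$, and then there are no cone vertices by Lemma~\ref{lem:inj}.

\emph{Case 2: there are several faces, or there is a soft vertex.} Each period of a face now crosses some segment exactly once or turns exactly once at some soft vertex. So $g$ is the image of a basis element, and $g\neq1$. By Lemmas~\ref{lem:exch} and~\ref{lem:inj}, no face passes through its fixed point.

Let $g$ be elliptic. We can trade the segment or the soft generator for a new cone vertex with generator $g$. Since the number of hard vertices is maximal, $g$ is angle-minimal. Thus $\theta=\varepsilon$ or $\theta=2\pi-\varepsilon$, where $\varepsilon=2\pi/k$.

Suppose that $\theta=2\pi-\varepsilon=(k-1)\varepsilon$ with $k\ge3$. Describe $\gamma$ in polar coordinates by a $\theta$-periodic function $r(\varphi)$. Let $\varphi_1$ be the angle of an inner point of the segment, or of the soft vertex. The values of
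$$r(\varphi+2\pi)-r(\varphi)=r(\varphi+\varepsilon)-r(\varphi)$$
at $\varphi=\varphi_1+j\varepsilon$, for $0\le j\le k-2$, add up to zero. So this function vanishes at some $\varphi\in[\varphi_1,\varphi_1+\theta-\varepsilon]$. The arc of $\gamma$ over $[\varphi,\varphi+2\pi]$ closes up. Of the angles $\varphi_1+\theta\mathbb Z$, it contains exactly one in its interior and at most one as an endpoint. This contradicts Lemma~\ref{lem:exch}(a) or (b).

Hence $X=\OO$, and every face surrounds a cone point. If $x$ is one of these, then $\Gamma$ carries $\pi_1^o(\OO\setminus x)$. The resulting generating tuple is irreducible, and so it is minimal by Grushko's theorem. Thus $T$ is standard. \qed

\section{Sparse elements}\label{sec:sparse}

Fix a special marking $(\eta\colon\OO'\to\OO,[T'])$ of size at least $4$. Put $H=\pi_1^o(\OO')$ and $\rho=\eta_*$, and let $c$ be the positive loop around $p$. An element of $H$ is \emph{primitive} if it is an entry of a tuple in $[T']$. Let $\Sigma$ be $\OO'$ with its boundary turned into a puncture $p$.

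An \emph{arc} in $\Sigma$ is an essential simple arc from $p$ to $p$. A \emph{triangulation} is a maximal family of disjoint non-parallel arcs. It cuts $\Sigma$ into triangles and into monogons containing one cone point each. The dual graph $\Gamma$ is a \emph{spine}. Its leaves are the cone points, and its other vertices are trivalent. We view it as a graph of groups for $H$.

An element $w$ of infinite order is represented by a cyclically reduced closed path in $\Gamma$. At each visit to a leaf $q$ this path reads a \emph{syllable} $\sigma_q^k\ne1$. The \emph{corners} of $\Gamma$ are the turns at trivalent vertices and the turns $\sigma_q^{\pm1}$ at leaves, taken without orientation. The path of $c$ takes each corner once.

\begin{definition}
An element $w\in H$ of infinite order \emph{fills} $\Gamma$ if it takes every turn at every trivalent vertex and has, at every leaf $q$, a syllable other than $\sigma_q^{\pm\nu_q}$. It is \emph{sparse} if, in every spine that it fills, it takes each corner exactly once and takes no other turn.
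\end{definition}

A \emph{marked graph} over $\Gamma$ is a finite graph of groups $\mathcal B$ with trivial edge groups, with a generating tuple at each vertex and with a morphism to $\Gamma$ that is injective on vertex groups, such that the resulting tuple lies in $[T']$. We subdivide $\Gamma$ so that it has no loops.

The folding proof of Grushko's theorem \cite{KMW,We} turns $\mathcal B$ into $\Gamma$ by finitely many folds. A fold identifies two edges $f_1,f_2$ with a common initial vertex. If their terminal vertices $y_1,y_2$ differ, these are identified and their tuples are joined (type IA). If $y_1=y_2$, the element read by the turn from $f_1$ to $f_2^{-1}$ is added to the tuple at this vertex (type IIIA).

Since $T'$ is irreducible, no vertex tuple ever has two entries or a trivial entry. By the uniqueness in \eqref{eq:GL} we obtain:
\begin{itemize}
\item[$(*)$] The vertices with non-empty tuple lie over distinct leaves, and the entry over $q$ is $\sigma_q^{\pm\nu_q}$.
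\end{itemize}

\begin{lemma}\label{lem:white}
Let $\gamma$ be a closed path in a marked graph $\mathcal B$ whose image is cyclically reduced and fills $\Gamma$. Then $\gamma$ lies in a subgraph that maps isomorphically onto $\Gamma$.
\end{lemma}

\begin{proof}
The claim holds at the end of the folding sequence. We show that if it holds after a fold, then it holds before. Let $f$ and $y$ be the images of the $f_i$ and the $y_i$. We may assume that $y$ lies in the copy of $\Gamma$.

Suppose that $y$ is not a leaf of the copy. Then the fold has type IA. The path takes the turn between any two half-edges of the copy at $y$. So all those other than $f^{-1}$ come from the same $y_i$. If $f$ lies in the copy, the path must cross it along $f_i$. Thus the copy lifts together with the path.

Suppose that $y$ is the leaf $q$. For a fold of type IA, only one $y_i$ has a non-trivial group. The path can turn only there, and again the copy lifts. For a fold of type IIIA, the vertex group was trivial before the fold. So every syllable at $q$ is a turn between $f_1$ and $f_2$, and equals $\sigma_q^{\pm\nu_q}$ by $(*)$. Then the path does not fill.
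\end{proof}

\begin{lemma}\label{lem:prim}
A primitive element of infinite order fills no spine. In particular it is sparse and is not conjugate to $c^{\pm1}$.
\end{lemma}

\begin{proof}
After conjugating the tuple, take for $\mathcal B$ a wedge of circles in which one circle $\gamma$ reads the cyclically reduced element. An embedded circle in a copy of $\Gamma$ does not fill it, so Lemma~\ref{lem:white} gives the first claim. By rigidity, $c$ fills every spine.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $(\eta_2,[T_2'])$ be a special marking with group $H_2$ and boundary element $c_2$. Let $\psi\colon H_2\to H$ be a homomorphism with $\rho\psi=\eta_{2*}$ and $\psi(T_2')\in[T']$. Then $\psi$ sends the positive loops around the cone points to conjugates of distinct $\sigma_q$. Moreover $\psi(c_2)$ has infinite order and is sparse.
\end{lemma}

\begin{proof}
Given $\Gamma$, realize $\psi$ by a morphism from a subdivided spine of the second marking. This is a marked graph. The first claim follows from $(*)$, since $\rho$ and $\eta_{2*}$ send positive loops around cone points to positive angle-minimal rotations.

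Suppose that $\psi(c_2)$ has finite order. Then $\psi$ is defined on the group of the closed orbifold obtained by adding a cone point of suitable large order. The map from this group to $G$ is induced by a branched cover, so it is non-zero on second rational homology. It cannot factor through the virtually free group $H$. Thus $\psi(c_2)$ has infinite order.

In our marked graph, $c_2$ is a closed path that crosses each edge at most twice. Among all marked graphs with such a path for $\psi(c_2)$, choose one with the fewest edges, and then choose the shortest path. The image of this path is cyclically reduced. Otherwise we could fold the two edges at a cancellation, and the new edge would be crossed at most $2+2-2$ times.

If $\psi(c_2)$ fills $\Gamma$, then by Lemma~\ref{lem:white} it crosses each edge of $\Gamma$ at most twice. So it takes each trivalent turn once and has a single syllable at each $q$. By the first claim, its exponent sum in $\sigma_q$ is $0$ or $-1$ modulo $m_q$. Hence this syllable is $\sigma_q^{-1}$.
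\end{proof}

\section{The holonomy of sparse elements}\label{sec:hol}

The main step in the proof of Theorem~\ref{thm:unique} is the following.

\begin{proposition}\label{prop:key}
Suppose that the marking is not resonant. If $w$ is sparse and is not conjugate to $c^{\pm1}$, then $\rho(w)$ has infinite order.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Lemma~\ref{lem:prim} and Proposition~\ref{prop:key}, a primitive element whose image has finite order has finite order in $H$. It is non-trivial, and $\rho$ is injective on finite subgroups. So $\rho$ kills no primitive element, and $\rho(T')$ is irreducible.

Let $(\eta_2,[T_2'])$ represent the same class, with $T_2'$ in the form \eqref{eq:GL}. Lift $\eta_{2*}(T_2')$ to a tuple in $[T']$. By the first paragraph, its elliptic entries lift to elements of the same order. The lift therefore defines an epimorphism $\psi\colon H_2\to H$ as in Lemma~\ref{lem:bdry}.

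Since $\rho\psi(c_2)$ has finite order, Proposition~\ref{prop:key} shows that $\psi(c_2)$ is conjugate to $c^{\pm1}$. Comparing exponent sums, we see that every $\sigma_q$ comes from a cone point of the second marking. The two tuples have the same size, so $H_2\cong H$. As $H$ is Hopfian, $\psi$ is an isomorphism. An isomorphism that preserves the boundary class is induced by an orbifold homeomorphism \cite{ZVC}.
\end{proof}

For the proof of Proposition~\ref{prop:key} we fix such a $w$. Put $\theta=2\pi d/m<2\pi$ and $\beta_q=2\pi/m_q$. Then $\rho(c)$ and $\rho(\sigma_q)$ are rotations by $\theta$ and $\beta_q$.

\subsection{Shadows}

Give $\Sigma$ a complete hyperbolic metric of finite area. Its universal cover is the upper half-plane, with $c(z)=z+1$. Proper powers of $c$ are not sparse, so $w$ is represented by a closed geodesic. Its lifts are called \emph{lines}. The open interval between the endpoints of a geodesic is said to lie \emph{behind} it. The interval behind a line is its \emph{shadow}.

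The vertical lifts of an arc determine two points of $\mathbb R/\mathbb Z$, its \emph{ends}. For a triangulation, the closed intervals between consecutive ends correspond to the corners of the spine. The number of times that $w$ takes a corner is at least the number of lines whose shadow contains it.

\begin{lemma}\label{lem:cover}
Let $\mathcal A$ be a non-empty family of disjoint arcs such that every interval between consecutive ends lies in a shadow. If $w$ has a syllable at $q$ other than $\sigma_q^{\pm\nu_q}$, we exempt the corner of a monogon around $q$ from this requirement. Then no such interval lies in the shadows of two lines, $w$ crosses each arc of $\mathcal A$ exactly twice, and its syllables have exponents $\pm1$.
\end{lemma}

\begin{proof}
Extend $\mathcal A$ to a triangulation. By rigidity $w$ fills the dual spine. Now use that $w$ is sparse.
\end{proof}

Let $\alpha$ be a separating arc. Suppose that on one side it bounds an annulus together with a closed geodesic $b$. A \emph{return} on this side is a subarc of $w$ in the annulus with both endpoints on $\alpha$.

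\begin{lemma}\label{lem:return}
Suppose that there is a return. In any triangulation containing $\alpha$, all corners on this side lie in shadows. If the return winds around the annulus more than once, some corner lies in the shadows of two lines.
\end{lemma}

\begin{proof}
The annulus lifts to a strip bounded by the axis $B$ of $b$ and by the lifts $\alpha_j=b^j\alpha_0$, where $\alpha_0$ and $\alpha_1$ are vertical. There are at least two other ends between $\alpha_0$ and $\alpha_1$, and all of them lie behind $B$. The return gives a line $\ell$ crossing $\alpha_0$ and $\alpha_j$ for some $j\ge1$. The shadow of $\ell$ reaches from $\alpha_0$ to beyond $B$. The shadow of $b^{1-j}\ell$ reaches from before $B$ to $\alpha_1$. These lines differ if $j\ge2$.
\end{proof}

\subsection{Laminations}

Let $\bar\Sigma$ be $\Sigma$ with $p$ filled in as an ordinary point. Since the size is at least $4$ and all $m_q\ge5$, some simple closed curve $\delta\subset\Sigma$ cuts $\bar\Sigma$ into two pieces of negative Euler characteristic.

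Choose $v\in\delta$ and disjoint loops at $v$, one of them $\delta$, that cut $\bar\Sigma$ into triangles and into monogons with one cone point each. We require that $p$ lies in a face not adjacent to the edge $\delta$. Now spin $v$ around $\delta$, as in \cite{Th}. The two triangles at $\delta$ collapse. We obtain a geodesic lamination $\lambda$ of $\Sigma$ that consists of $\delta$ and finitely many \emph{leaves} spiralling onto it. We call $\lambda$ \emph{admissible}.

The regions of $\lambda$ are ideal triangles and ideal monogons with a cone point. One region, denoted by $R$, also contains $p$.

\begin{lemma}\label{lem:spike}
Let $\xi<\xi'<\xi+1$ be the endpoints of vertical rays that project to disjoint simple rays running into spikes of $R$.
\begin{enumerate}
\item[(a)] There are two disjoint arcs, one with both ends arbitrarily close to $\xi$ and one with both ends arbitrarily close to $\xi'$. They can be chosen to miss a given arc in $R$ that misses the rays.
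\item[(b)] The intervals $[\xi,\xi']$ and $[\xi',\xi+1]$ do not both lie in shadows.
\end{enumerate}
\end{lemma}

\begin{proof}
The rays arise by spinning two disjoint paths from $p$ to $\delta$. Take two parallel essential proper arcs in the piece on the far side of $\delta$. Join both endpoints of the first to $p$ along the first path, and both endpoints of the second along the second path. A high power of the Dehn twist along $\delta$ gives (a).

If (b) fails, then every interval between consecutive ends of these two arcs lies in a shadow. At least one of the two short intervals lies in the shadows of two lines. This contradicts Lemma~\ref{lem:cover}.
\end{proof}

The next lemma is the usual equality case of the Milnor--Wood inequality, adapted to a cone angle below $2\pi$.

\begin{lemma}\label{lem:pos}
The element $\rho(\delta)$ is hyperbolic. Let $f$ be the equivariant map that sends the endpoints of lifts of $\delta$ to the corresponding fixed points in $\partial\HH$. Subdivide $R$ in any way into ideal triangles and monogons, each monogon containing either $p$ or a cone point. Then $f$ sends the vertices of every ideal triangle to three distinct points in the same cyclic order.
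\end{lemma}

\begin{proof}
Let $N$ be the number of ideal triangles. By Gauss--Bonnet for $\Sigma$ and for the cone metric pulled back from $\OO$,
\begin{equation}\label{eq:area}
\deg(\eta)\operatorname{area}(\OO)=N\pi+\sum_q(\pi-\beta_q)+(\pi-\theta).
\end{equation}
Return to the subdivision with the finite vertex $v$, and cone each monogon from its centre. Send a lift of $v$ to any point $z\in\HH$, send the centres to their fixed points, and extend equivariantly by geodesic triangles. The resulting map is homotopic to $\eta$. So its signed area is given by \eqref{eq:area} for every $z$.

Suppose that $\rho(\delta)$ fixes $z$. The two triangles at $\delta$ then have area $0$. The other triangles have area less than $\pi$, and the monogon at $q$ has area less than $\pi-\beta_q$. We claim that the monogon at $p$ and its neighbouring triangle together have signed area less than $2\pi-\theta$. This is clear if $\theta\le\pi$ or if the monogon degenerates. Otherwise the monogon is an isosceles triangle with base angles $\omega$ and signed area $-(\theta-\pi-2\omega)$. The largest triangle on the same base is isosceles with an ideal apex, and its base angles exceed $\omega$. So the neighbour has area less than $\pi-2\omega$, and the claim follows. The total contradicts \eqref{eq:area}.

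Thus $\rho(\delta)$ is hyperbolic. Let $z$ run along its axis to the fixed point given by the direction of spinning. Since $G$ is discrete, two vertices with the same limit lie on the same axis at bounded distance. The area of a triangle with two such vertices tends to $0$. This applies in particular to the two triangles at $\delta$. The areas of all remaining triangles tend to $\pm\pi$, and those of the monogons tend to $\pi-\beta_q$ and $\pi-\theta$. By \eqref{eq:area}, all $N$ limits equal $+\pi$.
\end{proof}

\subsection{Removing pinches}

A \emph{pass} is a subarc of $w$ that crosses a region of $\lambda$ from side to side. A \emph{pinch} is a pass through $R$ that is homotopic, with endpoints sliding on a side, to a simple arc cutting off a half-disk along that side which contains $p$ and no cone point.

\begin{lemma}\label{lem:pinch}
There is an admissible lamination for which $w$ has no pinch.
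\end{lemma}

\begin{proof}
Choose $\delta$ such that the intersection number $i(w,\delta)$ is minimal, and start with any admissible $\lambda$. A pinch lifts to a line crossing two leaves $a$ and $ca$. Let $K=[\xi,\xi']$ be the closed interval behind $a$. The line has its endpoints in $K$ and $K+1$, so its shadow contains $[\xi',\xi+1]$.

Let $a'$ be the geodesic from $\xi'$ to $\xi+1$. In $\Sigma$ the geodesics $a$ and $a'$ bound a bigon around $p$. By Lemma~\ref{lem:spike}(b), no shadow contains $K$. So each time $w$ enters the bigon, it either goes straight across or makes a pinch at $a$.

Replace $a$ by $a'$. This gives an admissible lamination in which $p$ has moved into the adjacent region. In $\bar\Sigma$ the lamination is unchanged up to isotopy. The sequence of crossings of $w$ with leaves changes only by the deletion of the two crossings at each of these pinches. There is no pinch at the new side $a'$, and all other sides of the new region lie behind translates of $a$. Hence every new pinch comes from an old one.

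Suppose that this process never stops. We get nested intervals $K_1\supset K_2\supset\cdots$ and a line $\ell$ with endpoints in $K_j$ and $K_j+1$ for all $j$. The geodesic $w$ crosses $\delta$, since otherwise it has only finitely many crossings with leaves.

From some step on, no pinch disappears. Two pinches on one subarc of $w$ between consecutive crossings of $\delta$ would then be separated by fewer and fewer crossings. So each such subarc has at most one pinch, and its crossings are deleted one by one in both directions. Eventually only its two tails are left. In a tail, $w$ approaches $\delta$ by crossing consecutive leaves with a common ideal endpoint. From then on $p$ travels around $\delta$ through the spikes, and the $K_j$ have a common endpoint. Say $K_j=[\xi,\xi_j]$.

Let $\delta'$ be the other boundary curve of a collar of $\delta$ that contains this path of $p$. Let $\alpha$ be the arc in the collar that separates $\delta$ from $\delta'$. One revolution of $p$ changes $\lambda$ by a Dehn twist along $\delta'$. So the $\xi_j$ lie behind a lift $B'$ of $\delta'$ and decrease to its left endpoint. It follows that $\ell$ crosses the vertical lift of $\alpha$ just to the right of $B'$, but does not cross $B'$. Thus $w$ has a return on the $\delta'$-side of $\alpha$.

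Suppose that it also has a return on the $\delta$-side. By Lemmas~\ref{lem:return} and~\ref{lem:cover}, it then crosses $\alpha$ only twice. So it consists of the two returns and misses $\delta$, which is false. Hence there is no such return, and
$$i(w,\delta')<i(w,\alpha)=i(w,\delta).$$
As $\delta'$ is isotopic to $\delta$ in $\bar\Sigma$, this contradicts the choice of $\delta$.
\end{proof}

\subsection{A monogon containing $p$}\label{sec:mono}

Suppose that $R$ is the monogon around a cone point $q$. We drop the index $q$. Then $\pi_1^o(R)=\langle b\rangle*\langle\sigma\rangle$, where $b=c\sigma$ surrounds both $p$ and $q$. We can subdivide $R$ into two monogons and one triangle with vertices $\xi,b\xi,\sigma\xi$ in counterclockwise order. The side of $R$ runs from $\xi$ to $b\xi$.

Parametrize the universal cover of $\partial\HH$ by the angle at the fixed point of $\rho(\sigma)$. Let $\tilde\sigma(y)=y+\beta$. Let $\tilde c$ be the lift of $\rho(c)$ with $y<\tilde c(y)<y+2\pi$, and put $\tilde b=\tilde c\tilde\sigma-2\pi$. Let $y_0$ be a lift of $f(\xi)$. Then
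\begin{equation}\label{eq:b}
\tilde b(y)<y+\beta\ \text{ for all }y,\qquad \tilde b(y_0)>y_0 ,
\end{equation}
where the second inequality is Lemma~\ref{lem:pos}. So the consecutive intervals $I_j=[\tilde b^jy_0,\tilde b^{j+1}y_0]$ all have length less than $\beta$.

\begin{lemma}\label{lem:delta}
If the marking is not resonant, then $\rho(b)$ and $\rho(b\sigma)$ are hyperbolic. Moreover there is a closed arc $\Delta\subset\partial\HH$ of length $\nu\beta\le\pi$ that properly contains all $I_j$ and all $\rho(b)^j\,\overline{\partial\HH\setminus\Delta}$ with $j\ne0$.
\end{lemma}

\begin{proof}
The map $\tilde b\tilde\sigma^{-\nu}=\tilde c\tilde\sigma^{1-\nu}-2\pi$ moves every point by an amount in $(-4\pi,0)$. It lifts a hyperbolic element, so it moves some point by exactly $-2\pi$. Thus $\tilde b(y_1)=y_1+\nu\beta-2\pi$ for some $y_1$.

By \eqref{eq:b}, each of $\tilde b$ and $\tilde b\tilde\sigma$ moves some point forward and some point backward. So both elements are hyperbolic. Put $\Delta=[y_1,y_1+\nu\beta]$. Its complement is a fundamental domain for $\rho(b)$ on the arc where $\tilde b$ moves points backward. The $I_j$ lie in the other arc.
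\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Take $\lambda$ as in Lemma~\ref{lem:pinch}, and orient a line. If it crosses a leaf or a lift $a$ of $\delta$, let $J(a)\subset\partial\HH$ be the closed counterclockwise arc from the $f$-image of the right endpoint of $a$ to that of the left endpoint. Call a pass from $a$ to $a^+$ \emph{good} if $J(a^+)\subsetneq J(a)$. We claim that all passes are good.

For a triangle without $p$ this is Lemma~\ref{lem:pos}. For a monogon without $p$ it holds because $\rho(\sigma_q)$ is the rotation by $\beta_q$.

Let $R$ be a triangle. Its lift has sides $a_i$ with $a_{i+3}=ca_i$. A pass from $a_i$ to $a_j$ with $|i-j|=3$ is a pinch, and $|i-j|>3$ is excluded by Lemma~\ref{lem:spike}(b). If $|i-j|\le2$, then $a_i$ and $a_j$ are sides of the quadrilateral spanned by four consecutive vertices. This quadrilateral is the union of two triangles of a subdivision of $R$. So the pass is good by Lemma~\ref{lem:pos}.

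Let $R$ be a monogon, with the notation of Section~\ref{sec:mono}. Let $\alpha\subset R$ be the arc around $q$. A pass is a non-trivial reduced word
$$u=b^{l_0}\sigma^{k_1}b^{l_1}\cdots\sigma^{k_s}b^{l_s},$$
and the $\sigma^{k_i}$ are syllables of $w$. The pass is good if $I_0$ and $\rho(u)I_0$ have disjoint interiors and do not cover the circle.

Suppose first that all syllables of $w$ at $q$ are $\sigma^{\pm\nu}$. The rotations $\rho(\sigma)^{\pm\nu}$ move the interior of $\Delta$ off $\Delta$. So all passes are good by Lemma~\ref{lem:delta} and ping-pong.

Suppose now that some syllable at $q$ is different. Passes with $s=0$ are still good. If $s\ge2$, then $w$ has a return on the outer side of $\alpha$ and crosses $\alpha$ at least four times. This contradicts Lemmas~\ref{lem:return} and~\ref{lem:cover}. So let $u=b^l\sigma^kb^{l'}$.

We show that $|l+l'|\le1$. Use the strip from Lemma~\ref{lem:return}, and let $a_j$ be the side from $b^j\xi$ to $b^{j+1}\xi$. The two halves of the pass give lines that cross $\alpha_0$ and the sides $a_{-l}$ and $a_{l'}$ respectively. Call these indices $i\le j$. The shadow of one line reaches from $\alpha_0$ to beyond $b^j\xi$. The shadow of the $b$-translate of the other reaches from before $b^{i+2}\xi$ to $\alpha_1$. If $j\ge i+2$, both contain $b^j\xi$. Then $\alpha$ and an arc from Lemma~\ref{lem:spike}(a) contradict Lemma~\ref{lem:cover}.

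So $I_{-l}$ and $I_{l'}$ are equal or adjacent, and both are shorter than $\beta$. Hence $I_{-l}$ and $I_{l'}+k\beta$ can overlap in the circle only if $l+l'=\pm1$ and $k\equiv\mp1 \pmod{m_q}$. In that case $u=b^nc^{\pm1}b^{-n}$ for some $n$, which is a pinch. This proves the claim.

Suppose that $w$ crosses $\lambda$. Along the line, the arcs $J(a)$ decrease strictly from leaf to leaf. Leaves that accumulate on a lift $B$ of $\delta$ fall into finitely many orbits under the stabilizer of $B$, so their arcs converge to $J(B)$. The nesting therefore continues across $B$. It follows that $\rho(w)J(a)\subsetneq J(a)$, and $\rho(w)$ has infinite order.

If $w$ does not cross $\lambda$, then it is a power of $\delta$, or $R$ is a monogon and $w$ lies in $R$. Powers of $\delta$ and of $b$ have hyperbolic image. If all syllables are $\sigma^{\pm\nu}$, then a conjugate of $\rho(w)$ maps $\Delta$ properly into itself. Otherwise $w$ has a return on the outer side of $\alpha$. Lemmas~\ref{lem:return} and~\ref{lem:cover} then show that $w^{\pm1}$ is conjugate to $b\sigma^{-1}=c$ or to $b\sigma$. The first is excluded by hypothesis, and the second has hyperbolic image. \qed

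\subsection{Proof of Proposition~\ref{prop:res}}

Choose an admissible lamination in which $R$ is a monogon around the given arc from $p$ to $q$. Then \eqref{eq:b} holds. If $\rho(c)$ and $\rho(\sigma)$ have the same fixed point, then $q$ lies over $x$ and $\tilde b$ is the translation by $\theta+\beta-2\pi$. This number is positive, which means that $(m-d)m_q<m$.

Otherwise $\rho(c)^{-1}$ and $\rho(\sigma)^{\nu-1}$ are rotations by $2A=2\pi-\theta$ and $2B=(\nu-1)\beta$ about distinct points, and their product is elliptic. The three fixed points span a triangle whose angles at the first two are $A,B$ or $\pi-A,\pi-B$. In the second case $\tilde\sigma^{\nu}\tilde b^{-1}$ would move every point by more than $2\pi$. But it moves $\tilde b(y_0)$ by less than $\nu\beta$. So the angles are $A$ and $B$.

The double of the triangle is a branched cover of $\OO$ with local degree $m-d$ at the first vertex. Comparing areas gives
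$$(m-d)\cdot2\pi\Bigl(\kappa-\frac1m\Bigr)<2\pi-2A=2\pi\Bigl(1-\frac{m-d}{m}\Bigr),$$
that is, $(m-d)\kappa<1$. \qed

\section{Horizontal Heegaard splittings}

\begin{proof}[Proof of Theorem~\ref{thm:heeg}]
We follow \cite[Section~5]{DW}. Since $M$ is irreducible, a reducible splitting is stabilized and gives a reducible tuple.

One handlebody of a horizontal splitting is a thickened surface $S$ with one boundary component, and the tuple is the image of a basis $T'$ of $\pi_1(S)$. The projection to the base restricts to an almost orbifold cover $\eta\colon S\to\OO$ of degree $d$. If the splitting is irreducible, then $d<m$ by Sedgwick's theorem \cite{Se}, as recalled in \cite{DW}. We have $d\nmid m$, since otherwise $\eta$ would extend to a proper orbifold cover although $\eta_*$ is onto.

As $S$ has no cone points, $(\eta,[T'])$ is a special marking that is not resonant. If $S$ has genus at least two, then $\eta_*(T')$ is irreducible by Theorem~\ref{thm:unique}. If $S$ has genus one, it is irreducible because $G$ is not cyclic. Hence the tuple in $\pi_1(M)$ is irreducible as well.
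\end{proof}

\end{document}
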